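# A sharp threshold for the persistence of species in heterogeneous space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work by Rost and Lässig indicated that assortative mating can maintain reproductively isolated, spatially segregated species in a habitat without barriers. We analyse their model for a small segregation width $w_C$ and prove that the outcome is decided by one length in trait space, $\ell=w_\mu\sqrt{2\ln(1/w_C)}$, where $w_\mu$ is the mating range. Species further apart than $\ell$ stay isolated and obey explicit equations of motion. A pair closer than $\ell$ collapses through backcrossing, in a time whose exponent we determine. This holds for any number of species, any spatial dimension and general fitness landscapes, even if hybrids are fitter than their parents. For the original landscape we obtain the critical mating range, bistability, and a closed formula for the boundary between sympatric and diapatric states at weak dispersal.

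---

Young species often live side by side and are still able to interbreed. Mate choice keeps them apart, and one would like to know how accurate it must be. Rost and Lässig [1] studied a reaction–diffusion model that couples trait, mating and space, in parallel with the individual-based simulations of Ref. [2]. They found an abrupt transition to isolated clusters, with hysteresis. They also found a *diapatric* regime, in which spatial segregation appears only together with reproductive isolation. The transition and the phase diagram were obtained numerically.

Whether such clusters are robust under Gaussian inheritance was later disputed [3], and multimodal states were confirmed numerically for well-mixed populations [4]. Thresholds in the strength of assortment were found in a two-deme polygenic model [5]. Simulations have shown that a little hybridization can collapse a species pair [6], and have explored speciation in extended habitats [7].

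Rigorous results are more restricted. Speciation by mating preference has been proved for a single locus in a patchy habitat [8]. For a quantitative trait, there is a theory of one randomly mating population of small variance [9–11], and a macroscopic limit in continuous space [12]. We know of no proof that several species persist in the model of Ref. [1], and of no formula for the mating range at which they cease to do so.

Here we provide both, treating the mating range as a parameter. Within a species we use the moment method of Ref. [10]. The new ingredients are a weight function showing that hybrids stay too rare to found a cluster of their own, and a test function that measures their pull on the parent species.

## Model

The density $N(x,r,t)$ depends on a trait $x\in\mathbb R$ and a position $r$ in a smooth, bounded, connected domain $\Omega\subset\mathbb R^d$ with reflecting boundary. Write $\varepsilon=w_C$ and $w=w_\mu$. The dynamics of Ref. [1] is

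$$\partial_tN=\lambda\Delta_r N+T[N]-N+gN,\qquad g=f-\beta*N, \tag{1}$$

$$T[N](x)=\iint \mathcal N_\varepsilon\Big(x-\frac{y+y'}2\Big)\,\frac{\mu(y-y')N(y)N(y')}{(\mu*N)(y')}\,dy\,dy' . \tag{2}$$

A mother $y'$ chooses a father $y$ with preference $\mu(x)=e^{-x^2/w^2}$. The kernel $\mathcal N_\varepsilon$ is the centred Gaussian of variance $\varepsilon^2$, and convolutions act on the trait.

The resource $f(x,r)\in[0,1]$ is continuous, has two bounded continuous $x$-derivatives, and stays bounded away from $1$ for large $|x|$. The competition kernel $\beta$ is even, positive, bounded and continuous, with $\beta(0)=1$ and two bounded derivatives on $(0,\infty)$. A cusp at the origin, as in Ref. [1], is allowed.

We let $\varepsilon\to0$ at fixed

$$\ell=w\sqrt{2L},\qquad L=\ln(1/\varepsilon). \tag{3}$$

Thus $\mu(x)=\varepsilon^{2x^2/\ell^2}$, and powers of $1/w$ are only logarithmically large.

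The mating success of a male is bounded for every population:

$$\int\frac{\mu(y-y')N(y')}{(\mu*N)(y')}\,dy'\le C_0 . \tag{4}$$

To see this, cut the line into intervals $I$ of length $w$. On each, $\mu*N\ge e^{-1}\int_IN$, and the suprema of $\mu(y-\cdot)$ over the intervals have a bounded sum. Differentiating (2) along a segment and using (4) shows that $T$ is Lipschitz on nonnegative $L^1$ densities. Hence (1) has unique global nonnegative solutions, continuous in $(r,t)$ with values in $L^1$. Evolution equations are understood in Duhamel form.

A configuration of $n$ species is a list of centres $Z=(z_1<\dots<z_n)$. Its gaps are $D_i=z_{i+1}-z_i$, with $D_0=D_n=\infty$. We put

$$D=\min_iD_i,\qquad h=e^{-D^2/w^2}=\varepsilon^{2D^2/\ell^2},\qquad d(x)=\min_i|x-z_i| .$$

Perfectly isolated species with fixed traits would obey

$$\partial_tu_i=\lambda\Delta u_i+\Big(f(z_i,r)-\sum_j\beta(z_i-z_j)u_j\Big)u_i . \tag{5}$$

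A compact set $B$ of configurations is *admissible* if, on a neighbourhood of $B$, Eq. (5) has a positive, linearly stable equilibrium $u^*(r;Z)$ depending continuously on $Z$. The local and averaged selection gradients are

$$\gamma_i=\partial_xf(z_i,r)-\sum_{j\ne i}\beta'(z_i-z_j)u_j^*,\qquad G_i(Z)=\frac{\int\gamma_i\,u_i^{*2}\,dr}{\int u_i^{*2}\,dr}. \tag{6}$$

We start from $n$ narrow clusters at some $Z_0\in B$. For a fixed $Q_0$, we assume

$$\sup_r\int e^{d(x)^2/(Q_0\varepsilon^2)}N(x,r,0)\,dx\le Q_0 . \tag{7}$$

The mass nearest to each $z_i$ must be uniformly within $\rho_0$ of $u_i^*$, where $\rho_0>0$ depends only on the family of equilibria.

## Results

The first result describes the population for general landscapes. All error terms refer to $\varepsilon\to0$ and are uniform in position and time.

**Theorem 1.** *Fix $\ell>0$, $\theta>0$ and an admissible set $B$. For small $\varepsilon$ there is a path $Z(t)$, with $Z(0)=Z_0+O(\varepsilon)$, such that the following holds until $Z$ leaves $B$.*

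*(i) Structure. For $t\ge L^3$, the population is weakly $o(1)$-close to $\sum_iu_i^*(r;Z(t))\,\delta_{z_i(t)}$. If $n\ge2$, the mass of hybrids, $d(x)>D/4$, lies between $\varepsilon^{\theta}h$ and $\varepsilon^{-\theta}h$.*

*(ii) Isolation. If $D\ge0.99\,\ell$ and $D_{i-1}\ge\ell+\theta$ throughout $[s,t]$, then*

$$z_i(t)-z_i(s)\ge2\varepsilon^2\int_s^tG_i(Z)\,dt'-o\big(1+\varepsilon^2(t-s)\big). \tag{8}$$

*With $D_i$ in place of $D_{i-1}$, the reverse inequality holds up to the same error. If all gaps are at least $\ell+\theta$, the centres therefore follow $\dot Z=2\varepsilon^2G(Z)$. After a time $L^3$, each species is then asymptotically Gaussian with variance $2\varepsilon^2$, and its local mean is within $O(\varepsilon^2)$ of $z_i$.*

*(iii) Collapse. If $D\le\ell-\theta$ and all other gaps are at least $D+\theta$ throughout $[s,t]$, then*

$$\varepsilon^{\theta}\int_s^th\,dt'-o(1)\le D(s)-D(t)\le\varepsilon^{-\theta}\int_s^th\,dt'+o(1). \tag{9}$$

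The equation of motion in (ii) is a spatial form of Lande's equation [13]. Nothing is assumed about the sign of the growth rate of hybrids.

Two consequences are immediate. First, take an admissible box of configurations with all gaps above $\ell$ and with $G$ pointing strictly inward on its faces. A population starting in its interior consists of $n$ species *for all time*, since (ii) forbids crossing a thin layer next to a face. Second, a closest pair as in (iii) with initial gap $D$ shrinks to any smaller fixed gap in a time $\exp[(1+o(1))D^2/w^2]$, provided the hypotheses continue to hold on the way.

We now specialize to the landscape of Ref. [1]. There $|r|\le r_0/2$ and

$$f=e^{-(x-x_{\rm opt}(r))^2/w_f^2},\qquad x_{\rm opt}=x_0\sin(\pi r/r_0),\qquad\beta=e^{-|x|/w_\beta}.$$

A *symmetric pair* is a two-species population with $N(x,r)=N(-x,-r)$, so that $Z=(-a,a)$. Define

$$\Gamma(a)=G_2(-a,a),\qquad D_-=2\sup\{a:\Gamma(a)>0\},\qquad D_+=2\sup\{a:\Gamma(a)\ge0\}.$$

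These two lengths depend only on the ecology. They coincide whenever the last zero of $\Gamma$ is simple.

**Theorem 2.** *In this landscape the following holds, with $\varepsilon$ taken small after all other quantities are fixed.*

*(a) For all parameter values, $0<D_-\le D_+\le2x_0+w_f^2/w_\beta$. If $\ell<D_-$, a symmetric pair with initial gap at least $D_-$ remains two species for all time. If $\ell>D_+$, the gap of every symmetric pair falls below any prescribed positive value. For every $\ell$, a single species remains single for all time.*

*(b) For $x_0=0$, $D_-=D_+$ is the unique root of*

$$D\,(1+e^{D/w_\beta})=w_f^2/w_\beta . \tag{10}$$

*(c) As $\lambda\to0$, $D_-$ stays bounded away from zero. For $a$ in compact subsets of $(0,\infty)$, $u_1^*$ tends to zero exactly where $x_{\rm opt}\ge w_f^2/(2w_\beta)$, and $u_2^*$ on the mirror image of this region. Thus each end of the habitat holds only one species (diapatry) if $2x_0w_\beta\ge w_f^2$. Otherwise both species occur everywhere (sympatry).*

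*(d) Fix $w_f$, $w_\beta$ and $r_0$. There is $\alpha>0$ such that, for large $x_0$ and then small $\lambda$, diapatric pairs starting with $x_0-\alpha<-z_1,\,z_2<x_0$ persist for all time if $\ell<2(x_0-\alpha)$. No symmetry is required.*

The rest of this section proves the two theorems.

### Conventions

Let $|z_i|\le R$ near $B$. We choose, in this order, small numbers $\eta,\sigma,\delta$, large numbers $A,Q$, and finally $\varepsilon$. Put

$$\nu=\varepsilon^4+h^{1-\eta},\qquad v=\varepsilon^2+h^{1-2\eta},$$

and take $\sigma$ such that $\nu\le\varepsilon^{3\sigma}v$ and $v\le\varepsilon^{6\sigma}$ on $B$.

The letters $C,c$ denote positive constants independent of $\varepsilon$. The letter $K$ denotes any factor bounded by $\varepsilon^{-C\delta}$ with $C$ independent of $\delta,A,Q$. It absorbs constants and powers of $1/w$. Only finitely many such factors occur, so by the choice of $\delta$ each is at most $\varepsilon^{-\sigma/2}$, or any smaller power needed below.

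### A weight for the hybrids

Define

$$\psi(x)=\begin{cases}\min\{Ad,(1-\eta)D_j^2\}+\eta d^2,& z_j\le x\le z_{j+1},\\ Ad+4(|x|-R)_+^2,& x\notin[z_1,z_n],\end{cases}$$

and $W=e^{\psi/w^2}$. In each gap the minimum has two *ramps* and a *plateau*. Take $A\delta\ge\max(8R^2,4\ell^2)$, so that the ramps have length at most $\delta/2$. For large $A$ we have $\psi\ge3d^2$. Also, $\psi$ is Lipschitz in $Z$, uniformly in $x$.

For a father $y$ and a mother $y'$, write $p=d(y)$, $q=d(y')$, $\zeta=|y-y'|$ and $m=(y+y')/2$. We claim that

$$q^2-\zeta^2\le\psi(y)/2\qquad\text{if }y'\in[z_1,z_n], \tag{11}$$

$$J:=\psi(m)+q^2-\zeta^2-\psi(y)-\psi(y')\le-\tfrac\eta2(p^2+q^2)\qquad\text{for all }y,y'. \tag{12}$$

For (11), the bound $q\le p+\zeta$ gives $q^2-\zeta^2\le2pq\le2Rp$. This suffices off the plateaus, where $\psi(y)\ge Ap$. Suppose $y$ is on plateau $j$. If $y'$ is in the same gap, then $q^2\le D_j^2/4\le\psi(y)/2$. Otherwise a centre separates the parents, so $\zeta\ge q$.

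For (12) there are four cases. In the last three, $m$ lies in gap $j$.

1. *The midpoint is outside $[z_1,z_n]$, or it is in a gap and both parents are on the same side of that gap's plateau.* Take the branch of $\psi$ containing $m$ and extend it by zero across its centre. This is a convex function, and it is at most $\psi$ at both parents. Hence $\psi(m)\le(\psi(y)+\psi(y'))/2$ and $J\le-(3p^2+q^2)/2$.

2. *The parents are on opposite sides of the plateau.* Then $\psi(m)\le(1-3\eta/4)D_j^2\le(D_j-\delta)^2\le\zeta^2$, so $J\le-3p^2-2q^2$.

3. *The father is on the plateau.* Since $d(m)\le q+\zeta/2$, we have $\psi(m)-\psi(y)\le\eta(2q^2+\zeta^2/2-p^2)$. This gives $J\le-\eta(p^2+q^2)$.

4. *The mother is on the plateau.* Likewise $\psi(m)-\psi(y')\le\eta(2p^2+\zeta^2/2-q^2)$. Therefore
$$J\le2\eta p^2-\psi(y)+(1-\eta/2)(q^2-\zeta^2)-\eta q^2/2,$$
and (11) finishes the proof.

### The clusters stay narrow

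Let $\chi$ be a smooth even cutoff, nonincreasing in $|x|$, equal to $1$ on $[-\delta,\delta]$ and $0$ outside $[-2\delta,2\delta]$. Put $N_i=\chi(x-z_i)N$, $u_i=\int N_i\,dx$ and $\pi=N_i/u_i$.

When discussing species $i$ we measure $x$ from $z_i$. We write $\langle\cdot\rangle$ for the average under $\pi$, and set $m_1=\langle x\rangle$ and $M_k=\langle|x|^k\rangle$. The centre is defined by $\int_\Omega u_im_1\,dr=0$.

We use a continuity argument. Suppose that, up to some time and for all $r$ and $i$,

$$\int WN\,dx\le Q,\qquad|u_i-u_i^*|\le\rho,\qquad M_2\le\varepsilon^{-\sigma}v,\qquad M_3\le\varepsilon^\sigma v, \tag{13}$$

where $\rho$ is a small constant. We show that all four bounds improve strictly, and that

$$M_2\le Cv,\qquad|m_1|+|\dot z_i|\le C(\varepsilon e^{-ct}+v),\qquad|u_i-u_i^*|\le Ce^{-ct}+o(1). \tag{14}$$

*First consequences of (13).* The mass with $d\ge\delta/2$ is at most $Q\nu$. The implicit function theorem thus defines the centres as differentiable paths of bounded speed. The death rate $1-g$ lies between two positive constants. The Lipschitz constant of $g$ in $x$ is bounded independently of $\delta,A,Q$.

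By Chebyshev's inequality, each centre has mass at least $c$ within distance $w^3$. Hence

$$(\mu*N)(y')\ge c\,e^{-(q+w^2)^2/w^2}. \tag{15}$$

Since $\psi\ge3d^2$, matings with $\zeta\ge\zeta_0$ occur at total rate at most $CQe^{-\zeta_0^2/w^2}$. By (4), matings with a parent in a given set occur at a rate at most $1+C_0$ times the mass of that set.

*Localization.* Discard the matings with a parent at $d\ge\delta/2$, and those between different species. Their total rate is at most $K\nu$. The remaining offspring fall where $\chi=1$, except with probability at most $Ce^{-\delta^2/8\varepsilon^2}$. For $|y'|\le2\delta$,

$$\mu*N_i\ge1/K,\qquad0\le\mu*N-\mu*N_i\le K\nu .$$

It follows that $\partial_tu_i=\lambda\Delta u_i+a_iu_i$ with $a_i=\langle g\rangle+O(K\nu)$. For $|\varphi|\le1+|x|^3$ it also follows that

$$\partial_t\langle\varphi\rangle=\mathcal L\langle\varphi\rangle+\int\varphi\,T[\pi]-\langle\varphi\rangle+{\rm Cov}(\varphi,g)-\dot z_i\langle\varphi'\rangle+O(K\nu). \tag{16}$$

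Here $\mathcal L=\lambda\Delta+2\lambda\nabla\ln u_i\cdot\nabla$. Its propagator is

$$\mathcal P(t,s)\Phi=\frac{U(t,s)[u_i(s)\Phi]}{u_i(t)},$$

where $U$ is the propagator of $\lambda\Delta+a_i$. So $\mathcal P$ is a Markov operator. Its kernel over unit time is bounded below, by comparison with the heat kernel. It therefore contracts the oscillation of a function of $r$ exponentially (Doeblin's argument).

*Moments.* In $T[\pi]$ a couple has weight $k(y,y')\,\pi(dy)\pi(dy')$, where

$$k=\frac{E(y,y')}{\int E(\cdot,y')\,d\pi},\qquad E=e^{(2yy'-y^2)/w^2}.$$

Both $E$ and $1/E$ are at most $K$. Consequently

$$|k-1|\le K(|yy'|+y^2+M_1|y'|+M_2),\qquad k\le1+K(|yy'|+M_1). \tag{17}$$

By Hölder's inequality, the first two moments of $T[\pi]$ are within $KM_3$ of their random-mating values $m_1$ and $(M_2+m_1^2)/2+\varepsilon^2$. By the second bound in (17), the third absolute moment of the midparent is at most

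$$M_3/4+3M_1M_2/4+KM_1M_3,$$

and $KM_1\to0$. Finally, $|{\rm Cov}(|x|^3,g)|\le M_3/8$ for small $\delta$. Thus (16) gives

$$\begin{aligned}\partial_tm_1&=\mathcal Lm_1-\dot z_i+F,\qquad|F|\le CM_2+K(M_3+\nu),\\ \partial_tM_2&\le\mathcal LM_2-\tfrac12M_2+\tfrac12m_1^2+\varepsilon^2+2|\dot z_im_1|+K(M_3+\nu),\\ \partial_tM_3&\le\mathcal LM_3-\tfrac12M_3+C(M_2^{3/2}+\varepsilon^3+|\dot z_i|M_2)+K\nu .\end{aligned}$$

Differentiating the definition of $z_i$ gives $|\dot z_i|\le C\sup_r(|m_1|+|F|)$. This is a positive power of $\varepsilon$, so $v$ and $h$ have logarithmic time derivatives $o(1)$. Since $m_1$ vanishes somewhere in $\Omega$, it is bounded by its oscillation, on which the term $\dot z_i$ has no effect.

By (7), initially $m_1=O(\varepsilon)$, $M_2=O(\varepsilon^2)$ and $M_3=O(\varepsilon^3)$. The three relations now give, in turn,

$$|m_1|+|\dot z_i|\le C(\varepsilon e^{-ct}+\varepsilon^{-\sigma}v)\le C\sqrt v,\qquad M_2\le Cv,\qquad M_3\le Cv^{3/2}+K\nu\le\varepsilon^{2\sigma}v .$$

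Inserting these into the first relation once more gives the second bound in (14).

*Densities.* The $u_i$ solve (5) up to an error $o(1)$, and $\dot Z=o(1)$. By linear stability and compactness, there are $\rho$ and a time $\tau$ such that (5), with $Z$ frozen, halves any deviation of size at most $\rho$ in time $\tau$. In between, the deviation grows by at most a constant factor. Iterating over intervals of length $\tau$ gives the last bound in (14). It also improves the second bound in (13), if $\rho_0$ is small compared with $\rho$.

*Tails.* Since $|\psi'(x)|\le C(1+|x|)$, averaging $W$ over the segregation noise multiplies $W(m)$ by at most $C\exp[C\varepsilon^2(1+p^2+q^2)/w^4]$. Half of the gain in (12) absorbs this factor and the shift $w^2$ in (15). Therefore

$$\int W\,T[N]\,dx\le C\Big(\int We^{-\eta d^2/4w^2}N\,dx\Big)^2 .$$

Split the last integral into three ranges.

- For $d\le w^2$, we have $W\le e^{A+1}$, so the contribution is bounded independently of $Q$.
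- For $w^2<d\le w^{1/2}$, we have $W=\varepsilon^{-o(1)}$ and the mass is at most $\varepsilon^\sigma$.
- For $d>w^{1/2}$, the contribution is at most $Qe^{-\eta/4w}=o(1)$.

Moreover $|\partial_tW|\le o(1)W$. So $\Phi=\int WN\,dx$ satisfies

$$\partial_t\Phi\le\lambda\Delta\Phi-c\Phi+C,$$

with constants independent of $Q$. By (7), $\Phi$ is initially bounded. Hence $\Phi\le Q/2$ for large $Q$. The same quadratic estimate, applied to Picard iterates and combined with Fatou's lemma, shows that $\Phi$ cannot jump from $Q/2$ to above $Q$.

This closes the continuity argument. It proves the first statement in (i). It also bounds the hybrid mass by $2Qh^{1-\eta}$, which is at most $\varepsilon^{-\theta}h$ for small $\eta$.

### The chain of backcrosses

Let $I_j$ be the interval of radius $2w^3$ around $z_i+D_i/2^j$. For each fixed $j\ge1$ and $t\ge j$, we claim that

$$\int_{I_j}N\,dx\ge c_j\,e^{-D_i^2/w^2}\qquad\text{for all }r. \tag{18}$$

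Parents within $w^3$ of $z_i$ and $z_{i+1}$ mate at a rate at least $ce^{-D_i^2/w^2}$, and their offspring fall well inside $I_1$. The death rate is bounded, diffusion preserves uniform lower bounds, and the centres move by $o(w^3)$ in unit time. This gives (18) for $j=1$.

Now take a mother $y'\in I_j$. By (11),

$$(\mu*N)(y')\le e^{-q^2/w^2}\int W^{1/2}N\le Qe^{-q^2/w^2}.$$

Males within $w^3$ of $z_i$ contribute at least $ce^{-q^2/w^2}$ to this integral. She therefore chooses one of them with probability at least $c/Q$, and the offspring falls well inside $I_{j+1}$. Induction proves (18). The case $j=1$ completes (i).

### Gaussian cores

Suppose that $D\ge0.99\,\ell$ from time $s$ on. Then $v\le\varepsilon^{1.95}$ for small $\eta$. We use the halving argument familiar from the central limit theorem.

Let $P(\omega)=\langle e^{{\rm i}\omega x/\varepsilon}\rangle$. For $t\ge s+L^2$, Eqs. (14), (16) and (17) give

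$$\partial_tP(\omega)=\mathcal LP(\omega)+e^{-\omega^2/2}P(\omega/2)^2-P(\omega)+O\big((1+|\omega|)\varepsilon^{1/2}\big).$$

Let $S(\omega,\tau)$ be the supremum of $|P-e^{-\omega^2}|$ over $r$ and over the times after $\tau$ in the interval considered. Duhamel's formula and Taylor's formula give, respectively,

$$S(\omega,\tau+L)\le2S(\omega/2,\tau)+C(1+|\omega|)\varepsilon^{1/2},$$

$$S(\omega,\tau)\le C(|\omega|\varepsilon^{1/2}+\omega^2\varepsilon^{-1/20}).$$

Iterate the first bound $j$ times, with $2^j\approx\varepsilon^{-1/4}$, and then apply the second. The result is

$$|P(\omega)-e^{-\omega^2}|\le C(1+\omega^2)\,\varepsilon^{1/5}\qquad\text{for }t\ge s+L^3 . \tag{19}$$

So $x/\varepsilon$ converges in law to a centred Gaussian of variance $2$. If all gaps are at least $\ell+\theta$, then $v\le2\varepsilon^2$ for small $\eta$, and (14) gives $m_1=O(\varepsilon^2)$.

### Motion of the centres

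The mean trait is inconvenient for this step, because the influx of hybrids and their removal by selection nearly cancel. We use instead

$$\varphi(x)=x\,e^{-4x/w}\chi(2x),\qquad X=z_i+\langle\varphi\rangle .$$

For $t\ge L^3$, Eq. (14) gives $|\langle\varphi\rangle|\le Kv$. Put

$$\nu_-=\varepsilon^4+e^{-(1-\eta)D_{i-1}^2/w^2}.$$

The mass between $z_{i-1}+\delta/2$ and $z_i-\delta/2$ is at most $Q\nu_-$. For $i=1$ the same bound holds for all the mass left of $z_1-\delta/2$. We claim that

$$\partial_tX\ge\mathcal LX+\langle H\rangle-\frac{4\varepsilon^2}{w}-K(v^{3/2}+\nu_-), \tag{20}$$

where

$$H(x)=(1+\mu(x))\,\varphi(x/2)-(1-g(x)+g(0))\,\varphi(x).$$

The first term of $H$ says that a rare type passes on half its deviation, at rate $1$ as a mother and at rate $\mu(x)$ as a father.

*Proof of (20).* In $\int\varphi\,T[N]$, split each couple with the weights $\chi(y)\chi(y')$ and $1-\chi(y)\chi(y')$.

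In the second part, one parent is further than $\delta$ from $z_i$. Up to a negligible error from segregation noise, a negative contribution requires $-2\delta\le m\le\delta/4$. Then one parent lies left of $-\delta/2$. Either this parent belongs to the set of mass $Q\nu_-$, or $\zeta\ge2(D_{i-1}-5\delta/2)\ge D_{i-1}$. By the two rate bounds following (15), this part is at least $-K\nu_-$.

In the first part, replacing $\mu*N$ by $\mu*N_i$ makes a relative error $K\nu$. The integral of the absolute value is at most $K(M_1+\varepsilon)\le K\sqrt v$, so the absolute error is at most $Kv^{3/2}$. Segregation noise contributes

$$\tfrac12\varepsilon^2\varphi''(0)+O(Kv^{3/2})=-4\varepsilon^2/w+O(Kv^{3/2}).$$

Next, $\int E(\cdot,y')\,d\pi=1+O(K(|m_1|+M_2))=1+O(Kv)$. Replacing $k$ by $E$ thus costs another $Kv^{3/2}$. Taylor's formula gives

$$\varphi(m)E(y,y')=\mu(y)\varphi(y/2)+\varphi(y'/2)+\kappa\,yy'+O\big(K|yy'|(|y|+|y'|)\big),$$

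with a constant $|\kappa|\le K$. The last two terms average to at most $K(m_1^2+M_1M_2)\le Kv^{3/2}$.

The remaining terms in the equation for $X$ are $(g(0)-a_i)\langle\varphi\rangle$ and $\dot z_i(1-\langle\varphi'\rangle)$. Both are $O(Kv^{3/2})$. This proves (20).

*The sign of $H$.* Write $b=|x|/w$, and note that $e^{-b}\le(1+\mu)/2\le1$. For $0<x\le\delta/2$,

$$H\ge xe^{-4b}(e^{b}-1-Cx)\ge\tfrac12\,xb\,e^{-4b}. \tag{21}$$

For $x>\delta/2$ we still have $H\ge0$, because $\chi(x)\ge\chi(2x)$. For $-\delta/2\le x<0$,

$$H\ge|x|e^{4b}(1-C|x|-e^{-2b})\ge0 .$$

The range $x<-\delta/2$ contributes at most $K\nu_-$ in absolute value.

*Proof of (iii).* Let $D=D_i$, and choose $j$ with $\delta/8<D/2^j\le\delta/4$. By (18) and (21),

$$\langle H\rangle\ge c\,e^{-C/w}h-K\nu_- .$$

Here $e^{-C/w}=\varepsilon^{o(1)}$. Under the hypotheses of (iii), with $\eta$ and $\delta$ small, each of $\varepsilon^2/w$, $Kv^{3/2}$ and $K\nu_-$ is smaller than $h$ by a power of $\varepsilon$. Thus $\partial_tX\ge\mathcal LX+\varepsilon^\theta h$.

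Since $\mathcal P$ is Markov and $X=z_i+o(1)$, the centre $z_i$ advances by at least $\varepsilon^\theta\int h\,dt'-o(1)$. By reflection, $z_{i+1}$ moves left in the same way. The transient of length $L^3$ contributes $o(1)$. The upper bound in (9) follows from (14), because here $v\le2h^{1-2\eta}$ and $h\ge\varepsilon^2$.

*Proof of (ii).* Now $K(v^{3/2}+\nu_-)=o(\varepsilon^2)$. By the sign of $H$, we may keep only the range $|x|\le\sqrt\varepsilon$. There

$$H=\Big(\frac2w-C_1\Big)x^2+\Big[C_1x^2+x\big(g(x)-g(0)\big)+O(|x|^3/w^2)\Big],$$

and the bracket is nonnegative for a large constant $C_1$.

For the first term, use $x^2\ge2\varepsilon^2\omega^{-2}(1-\cos(\omega x/\varepsilon))$ with $\omega=\varepsilon^{1/20}$. The mass outside the range is at most $Cv/\varepsilon$. Hence (19) gives

$$\langle x^2\mathbf 1_{|x|\le\sqrt\varepsilon}\rangle\ge2\varepsilon^2\big(1-O(\varepsilon^{1/10})\big).$$

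For the bracket, put $x=\varepsilon\xi$. After division by $\varepsilon^2$, it approaches

$$(C_1+\gamma_i)\,\xi^2-u_i^*\,\beta'(0^+)\,\xi\;\mathbb E\big(|\xi-\xi'|-|\xi'|\big),$$

uniformly for bounded $\xi$. Here $\xi'$ is the limiting Gaussian of (19). The cusp term is odd in $\xi$ and averages to zero. By Fatou's lemma, the bracket contributes at least $2\varepsilon^2(C_1+\gamma_i-o(1))$.

Adding the two terms, the noise term in (20) cancels, and

$$\partial_tX\ge\mathcal LX+2\varepsilon^2(\gamma_i-o(1)).$$

It remains to average over space. Over any fixed time span, $\mathcal P$ converges as $\varepsilon\to0$ to the Markov semigroup built from $u_i^*$. This semigroup mixes exponentially and has invariant measure proportional to $u_i^{*2}dr$. Further propagation does not increase the supremum norm. So $\mathcal P(t,t')\gamma_i(t')-G_i(Z(t'))$ tends to zero as $t-t'\to\infty$ and $\varepsilon\to0$.

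Duhamel's formula now gives (8), with the transient again contributing $o(1)$. The reverse inequality follows by reflection. Theorem 1 is proved. ∎

### The phase diagram

Write $f_i=f(z_i,\cdot)$ and $b=\beta(z_2-z_1)<1$.

We use the following facts about the logistic equation $\lambda\Theta''+(\phi-\Theta)\Theta=0$ with reflecting ends [15,16]. Its maximal nonnegative solution $\Theta[\phi]$ is continuous and monotone in $\phi$. It is positive and linearly stable if $\phi>0$, and it is the only possible positive solution. It converges uniformly to $\phi_+$ as $\lambda\to0$. By monotonicity, this convergence is uniform over compact families of $\phi$.

*Admissibility.* A positive equilibrium of (5) for two species with $b<1$ is unique and linearly stable. This is due to He and Ni [14], and we recall a short argument.

For two equilibria $u,\tilde u$, put $e=u-\tilde u$ and $p=u_1/\tilde u_1$. Then

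$$\lambda(\tilde u_1^2p')'=u_1\tilde u_1(e_1+be_2).$$

Multiplying by the increasing function $(p-1)|p-1|/p$ and integrating gives $\int e_1|e_1|(e_1+be_2)\le0$. Adding the same inequality for species 2 gives $(1-b)\int(|e_1|^3+|e_2|^3)\le0$, so $e=0$.

For stability, the linearization is cooperative after a sign change, so its leading eigenvalue $\Lambda$ is real. With eigenfunction $e$, the multipliers $e_i|e_i|/u_i$ give

$$\Lambda\sum_i\int|e_i|^3/u_i\le-(1-b)\sum_i\int|e_i|^3<0 .$$

For $Z=(-a,a)$, Schauder's theorem gives a fixed point of $u\mapsto\Theta[f_2-bu(-\cdot)]$ in $\{0\le u\le1\}$. It is nonzero, hence positive, and $(u(-r),u(r))$ is an equilibrium. By the implicit function theorem, every compact segment of symmetric pairs is admissible.

*Proof of (a).* From (6),

$$\Gamma(a)\int u_2^{*2}=\int\Big(\partial_xf(a,r)+\frac{b\,u_1^*}{w_\beta}\Big)u_2^{*2}.$$

Multiplying the equilibrium equation by $u_2^*$ shows that $b\int u_1^*u_2^{*2}\le\int f_2u_2^{*2}$. Also, $\partial_xf(a,r)\le-2(a-x_0)f_2/w_f^2$. Hence $\Gamma(a)<0$ for $a>x_0+w_f^2/(2w_\beta)$.

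As $a\to0$, any limit of $u_1^*+u_2^*$ solves the logistic equation with $\phi=f(0,\cdot)$. It is nonzero, because integrating the equilibrium equation shows $\max(u_1^*+u_2^*)\ge\min f_2$. So it equals the even function $\Theta=\Theta[f(0,\cdot)]$. Each species converges to a multiple of $\Theta$, which is $\Theta/2$ by symmetry. Since $\partial_xf(0,r)$ is odd in $r$,

$$\Gamma(0^+)=\frac{\int\Theta^3}{2w_\beta\int\Theta^2}>0 .$$

This proves the bounds on $D_\pm$.

Equation (1) preserves the symmetry of a pair. If $\ell<D_-$, choose $a_1\in(\ell/2,D_-/2)$ with $\Gamma(a_1)>0$, and a large $a_2$. By Theorem 1(ii), the pair never leaves $[a_1,a_2]$.

If $\ell>D_+$, choose $\theta$ with $\ell-3\theta>\max(D_+,0.99\,\ell)$. The outer gaps are infinite, so (ii) bounds the outward motion of each species by its selection gradient, even for gaps near $\ell$. Since $\Gamma<0$ there, the gap falls to $\ell-2\theta$. From then on (iii) applies.

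For one species, $G_1<0$ when $z_1>x_0$, and $G_1>0$ when $z_1<-x_0$. So (ii) traps it in an interval.

*Proof of (b).* Here $u_i^*=f(a)/(1+b)$, and

$$\Gamma=f(a)\Big[\frac{b}{(1+b)w_\beta}-\frac{2a}{w_f^2}\Big].$$

The bracket is strictly decreasing in $a$, and its zero is (10).

*Proof of (c).* The local equations $U_1=(f_1-bU_2)_+$ and $U_2=(f_2-bU_1)_+$ define a contraction, so they have a unique solution. Any solution of $u_1=\Theta[f_1-bu_2]$, $u_2=\Theta[f_2-bu_1]$ satisfies

$$\|u-U\|_\infty\le b\|u-U\|_\infty+o(1)\qquad(\lambda\to0),$$

by monotonicity of $\Theta$. Hence $u\to U$ uniformly, as in Ref. [17].

Now $U_1=0$ exactly when $f_1\le bf_2$. For $Z=(-a,a)$ this reads

$$4a\,x_{\rm opt}/w_f^2\ge2a/w_\beta .$$

The factor $a$ cancels, which gives the stated region.

As $a\to0$, $U_2$ tends to $f(0,r)\,p(r)$, where $p$ is $\frac12+w_\beta x_{\rm opt}/w_f^2$ truncated to $[0,1]$. The numerator of $\Gamma$, evaluated with $U$, tends to

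$$\int\Big(\frac{2x_{\rm opt}}{w_f^2}+\frac{1-p}{w_\beta}\Big)f(0,r)^3p^2\,dr .$$

This is positive, because $p(r)\ge p(-r)$ for $r>0$ and $p(0)=1/2$. So there is a fixed $a>0$ with $\Gamma(a)>0$ for all small $\lambda$.

*Proof of (d).* Take $w_f=1$. On the box in (d), $b$ is exponentially small in $x_0$, and $|U_i-f_i|\le b$. Evaluated with $U$, the numerator of $G_2$ is therefore $\frac13\partial_z\int f(z,r)^3dr+O(b)$ at $z=z_2$.

Substitute $y=x_0-x_{\rm opt}$ and $s=z-x_0$. As $x_0\to\infty$,

$$\sqrt{2x_0}\,\partial_z\!\int f^3dr\to\frac{r_0}{\pi}I'(s),\qquad I(s)=\int_0^\infty e^{-3(s+y)^2}y^{-1/2}dy .$$

Clearly $I'(0)<0$. Since $I$ is positive and tends to zero as $s\to-\infty$, there is $\alpha>0$ with $I'(-\alpha)>0$. Together with the mirror statement for species 1, this shows that the limiting gradient points strictly inward on all faces, for large $x_0$.

For small $\lambda$, Schauder's theorem and the convergence $u\to U$ give positive equilibria on the whole box, and $G$ still points inward. Theorem 1(ii) then traps the pair. For large $x_0$ we have $f_1<bf_2$ at the right end and $f_2<bf_1$ at the left end, so the pair is diapatric. ∎

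## Discussion

The threshold has a simple meaning. Selection moves a species at a speed of order $w_C^2$. Hybrids are born at a rate $e^{-D^2/w_\mu^2}$, and through backcrossing they pull the parent species together. The two rates have the same exponent at $D=\ell$. For a symmetric pair whose last ecological equilibrium is a simple zero at gap $D_*$, the critical mating range is therefore

$$w_\mu^{\,c}=\frac{D_*}{\sqrt{2\ln(1/w_C)}}\,\big(1+o(1)\big).$$

Just below this value the hybrid mass is only $w_C^{2+o(1)}$, and just above it the pair collapses. Isolation is thus lost abruptly. Below the threshold, one species and two species both persist at the same parameter values. This establishes, in the present limit, discontinuity and bistability of the kind seen numerically in Ref. [1]. The logarithm also explains why the segregation width can appear unimportant in simulations.

The diapatric effect itself follows from the two theorems. A single species has local means that differ across the habitat by only $O(w_C^2)$. Two isolated species in the same habitat can occupy opposite ends. At weak dispersal, the boundary between sympatric and diapatric pairs is the hyperbola

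$$\frac{x_0}{w_f}\cdot\frac{w_\beta}{w_f}=\frac12 .$$

The contact zone is $|x_{\rm opt}|<w_f^2/(2w_\beta)$, whatever the trait gap of the symmetric pair.

The analysis has limits. We do not treat the evolution of the mating range, which Ref. [1] includes, or the initial splitting of a single cluster. The allopatric phase, in which one cluster carries a large cline, does not occur at fixed $\lambda$ in our limit. We prove that species persist for all time, but not that the density converges to an exactly stationary state. A collapse is followed down to any fixed gap, but not through the final merger on the scale $w_\mu$. Finally, the formula for $w_\mu^c$ is the leading term of a limit that is approached only logarithmically, so corrections may be substantial at realistic segregation widths.
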